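\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\title{Green-Schwarz superstrings with irreducible first class constraints only, and the auxiliary fields they require.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct local, manifestly super Poincar\'e invariant actions for the $N=1$, type IIA and type IIB Green-Schwarz superstrings in which the brackets are canonical and all constraints are first class and irreducible. The constraints are given in closed form. The auxiliary fields are one unconstrained commuting Majorana-Weyl spinor, one anticommuting vector per supersymmetry and, for type IIA, one commuting vector. We prove that a commuting spinor is unavoidable. If irreducible second class constraints are admitted, the smallest commuting auxiliary sector is one vector for type IIA and one Majorana-Weyl spinor for $N=1$. In these two theories no finite set of auxiliary fermions can make both classes irreducible, even if Lorentz covariance is given up.
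\end{abstract}

{\bf PACS codes:} 04.60.Ds, 11.30.Cp, 11.25.-w

\section{Introduction}

Half of the fermionic constraints of the Green-Schwarz (GS) superstring \cite{GS} are first class (1CC) and half are second class (2CC). Each half has eight components per supersymmetry, while the smallest spinor of $SO(1,9)$ has sixteen. Covariant separation therefore tends to give infinitely reducible sets. This is an old obstacle to covariant quantization \cite{BC}.

Several ways around it are known. The 2CC can be converted covariantly with infinitely many fields \cite{RS}. They can also be converted with eight fermions per supersymmetry, but then a light-like direction is fixed and manifest covariance is lost \cite{BM,AK,GG}. That system leads to the pure spinor formalism \cite{B}, whose ghosts are constrained. Harmonic formulations give covariant independent constraints \cite{NPS,KR,BZ} and also allow conversion \cite{NPS}; see \cite{BT} for a recent application to superparticles. They use a complete moving frame, which has its own constraints and an internal gauge group. For the superparticle, covariant independent 1CC have also been obtained with twistor-like variables \cite{ES}. We know of no determination of how small the auxiliary sector of the string can be.

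The supplementation scheme \cite{DG} needs no frame. With it, Deriglazov \cite{D1,D2} arranged both classes of type IIB constraints into irreducible multiplets in the original variables. After adding auxiliary fermions he obtained irreducible 1CC for $N=1$ and irreducible 2CC for type IIA. In both cases the other class stayed reducible. He also suggested that the type II string might have a manifestly supersymmetric action with 1CC only.

Here we remove the remaining reducibility, construct such an action for all three theories, and prove lower bounds on the auxiliary fields. The commuting auxiliary fields we use are the following.
\begin{center}
\begin{tabular}{l|l|l}
 & irreducible 1CC and 2CC & irreducible 1CC only\\ \hline
$N=1$ & one spinor & one spinor\\
IIA & one vector & one spinor (and one vector)\\
IIB & none \cite{D1} & one spinor
\end{tabular}
\end{center}
``Spinor'' means an unconstrained Majorana-Weyl spinor. Every entry is proved minimal in the class of local formulations defined in Sec.~5, except for the vector in parentheses. All results are classical.

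The construction uses two known ideas. One is the doubling of $\theta$ by a local supertranslation, due to Aisaka and Kazama \cite{AK}. The other is the exchange of an eight-component spinor for a vector by means of a commuting spinor \cite{ES,STVZ}.

Sec.~2 contains notation and three identities. The action with 1CC only is constructed in Sec.~3, and type IIA theory with one vector in Sec.~4. The lower bounds are proved in Sec.~5.

\section{The constraints and a shift of the superspace variables.}

We consider closed strings of unit tension. A dot denotes $\partial_\tau$ and a prime denotes $\partial_\sigma$. The real symmetric $16\times16$ matrices satisfy
\begin{equation}\label{fierz}
\Gamma^\mu\tilde\Gamma^\nu+\Gamma^\nu\tilde\Gamma^\mu=2\eta^{\mu\nu},\qquad
\Gamma^\mu_{(\alpha\beta}(\Gamma_\mu)_{\gamma)\delta}=0,
\end{equation}
with $\eta=(+,-,\dots,-)$ and $\Gamma^0=\tilde\Gamma^0=1$. The chirality of a spinor determines which matrix acts on it, so we omit the tilde and write $\hat v=v_\mu\Gamma^\mu$. Inequalities refer to the bodies of even quantities.

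The spinors $\theta^1,\theta^2$ have equal chirality for type IIB and opposite chirality for type IIA. For $N=1$ all fermions with $A=2$ are absent. Put $s_1=1$, $s_2=-1$ and
\begin{equation}
j^{A\mu}_a=i\theta^A\Gamma^\mu\partial_a\theta^A,\quad
B_A=p+s_A(x'-j^A_\sigma),\quad D_A=p+s_A(x'-2j^A_\sigma).
\end{equation}
We also write $D=D_1$ and $\Lambda=D_2$. The GS string has the kinetic term $p\cdot\dot x+\sum_A\dot\theta^Ap_{\theta A}$ and the constraints (see e.g.\ \cite{D1})
\begin{equation}\label{GSc}
L^A=p_{\theta A}-i\hat B_A\theta^A,\qquad H_A=D_A^2+4s_A\,\theta^{A\prime}L^A,
\end{equation}
\begin{equation}\label{LL}
\{L^A,L^B\}=2i\delta^{AB}\hat D_A\,\delta(\sigma-\sigma').
\end{equation}
The quantities $L^A$, $D_A$, $\theta^{A\prime}$ are invariant under supersymmetry. The constraints $H_A$ and $\hat D_AL^A$ are first class; they generate reparametrizations and $\kappa$-symmetry. As in \cite{D1} the induced metric is taken to be nondegenerate. Thus on the constraint surface $D,\Lambda$ are null and future directed, with $D\cdot\Lambda>0$. On $L^A=0$ the kinetic term is
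\begin{equation}
\ell(x,p,\theta)=p\cdot\dot x-\sum_AB_A\cdot j^A_\tau .
\end{equation}
We call a set of constraints \emph{irreducible} if its linearization has a local right inverse, so that the constraints can be varied independently.

Three facts will be needed.

\medskip\noindent
1). If $v$ is null and future directed, $\hat v$ is positive semidefinite of rank 8. Its kernel is the image of the matrix $\hat v$ of the other chirality. If $v_1,v_2$ are null and $v_1\cdot v_2\ne0$, the spinor space is $\ker\hat v_1\oplus\ker\hat v_2$.

Indeed, in a suitable frame the two matrices $\hat v$ are $1\pm\Gamma^9$. The last claim follows from $\hat v_1\hat v_2+\hat v_2\hat v_1=2v_1\cdot v_2$.

\medskip\noindent
2). Let $\lambda\neq0$ be a commuting spinor and $k^\mu=\lambda\Gamma^\mu\lambda$. Eq.~(\ref{fierz}) and $\lambda\Gamma^{\mu\nu\rho}\lambda=0$ give
\begin{equation}\label{tri}
\begin{gathered}
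k^2=0,\qquad \hat k\lambda=0,\qquad \Gamma^\mu\lambda\,(\lambda\Gamma_\mu\epsilon)=-\tfrac12\hat k\epsilon,\\
\lambda\Gamma^\nu\Gamma^\mu\Gamma^\rho\lambda=\eta^{\mu\nu}k^\rho+\eta^{\mu\rho}k^\nu-\eta^{\nu\rho}k^\mu .
\end{gathered}
\end{equation}
The map $\varphi\mapsto\hat\varphi\lambda$ sends the vectors with $k\cdot\varphi=0$ onto $\ker\hat k$.

Indeed, $\hat k\hat\varphi\lambda=2(k\cdot\varphi)\lambda$. Conversely, any element of the kernel has the form $\hat k\epsilon=\hat\varphi\lambda$ with $\varphi_\mu=-2\lambda\Gamma_\mu\epsilon$, and then $k\cdot\varphi=0$.

\medskip\noindent
3). Let $\zeta^A$ be any anticommuting spinor with the chirality of $\theta^A$. In each sector define the vectors
\begin{equation}
y=i\theta\Gamma\zeta,\qquad u_a=i\zeta\Gamma\partial_a\theta,\qquad z_a=i\zeta\Gamma\partial_a\zeta,
\end{equation}
\begin{equation}\label{EF}
\begin{gathered}
E_A=D_A-s_A\left(2u^A_\sigma+\tfrac23z^A_\sigma\right),\qquad
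F_A=D_A-s_A\left(\tfrac83u^A_\sigma+z^A_\sigma\right),\\
{\cal D}_A=D_A-s_A\left(4u^A_\sigma+2z^A_\sigma\right).
\end{gathered}
\end{equation}
Then the shifted variables
\begin{equation}\label{shift}
\Theta^A=\theta^A+\zeta^A,\qquad X=x+\sum_Ay^A,\qquad P=p+\sum_As_Ay^{A\prime}
\end{equation}
satisfy $D_A(X,P,\Theta)={\cal D}_A$ and
\begin{equation}\label{key}
\ell(X,P,\Theta)\simeq\ell(x,p,\theta)-\sum_A\left(2E_A\cdot u^A_\tau+F_A\cdot z^A_\tau\right),
\end{equation}
where $\simeq$ means equality up to a total derivative.

To prove this, regard $j,u,z$ as one-forms and put $v=2u+z$, $a_A=p+s_Ax'$. Then
\[
i\Theta\Gamma d\Theta=j+v+dy,\qquad P+s_AX'=a_A+2s_Ay^{A\prime},
\]
which gives the formula for ${\cal D}_A$.

Next let $\Theta_t=\theta+t\zeta$. On the space $(\tau,\sigma,t)$ one has
\[
J\equiv i\Theta_t\Gamma d\Theta_t=U+d(ty),\qquad U=j+2tu+t^2z .
\]
By (\ref{fierz}), $J\wedge dJ=0$; vector indices in wedge products are contracted. The $dt$ component of this identity is the world-sheet equation $y\cdot dU=(U+t\,dy)\wedge\partial_tU$. Hence $U\wedge\partial_tU\simeq\partial_t(tU\wedge dy)$, and integration over $0\le t\le1$ gives
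\begin{equation}\label{hom}
(j+v)\wedge dy\simeq j\wedge v+\tfrac23\,u\wedge z .
\end{equation}

We now identify $f\wedge g$ with $f_\sigma\cdot g_\tau-f_\tau\cdot g_\sigma$. The terms of $P\cdot\dot X$ that mix the sectors form the total derivative $dy^1\wedge dy^2$. Therefore $P\cdot\dot X\simeq p\cdot\dot x+\sum_A(a_A+s_Ay^{A\prime})\cdot\dot y^A$. Sector $A$ then contributes to $\ell(X,P,\Theta)-p\cdot\dot x$ the amount
\begin{align*}
&(a+sy')\cdot\dot y-\left[a+sy'-s(j_\sigma+v_\sigma)\right]\cdot(j_\tau+v_\tau+\dot y)\\
&\qquad=-\left[a-s(j_\sigma+v_\sigma)\right]\cdot(j_\tau+v_\tau)+s\,(j+v)\wedge dy\\
&\qquad\simeq-B_A\cdot j_\tau-(D_A-sv_\sigma)\cdot v_\tau+\tfrac23\,s\,u\wedge z ,
\end{align*}
where (\ref{hom}) was used in the last line. Collecting the coefficients of $u_\tau$ and $z_\tau$ gives (\ref{key}).

\section{$N=1$ and type II superstrings with irreducible first class constraints only.}

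Let $\lambda$ be a commuting Majorana-Weyl spinor with chirality opposite to that of $\theta^1$. For type IIA take also a commuting vector $n^\mu$. Denote these fields together by $q^i$ and their momenta by $w_i$. Put
\begin{equation}
\lambda^1=\lambda,\qquad
\lambda^2=\lambda\ \ \text{(IIB)},\qquad \lambda^2=\hat n\lambda\ \ \text{(IIA)} .
\end{equation}
For each $\theta^A$ introduce an anticommuting vector $\psi^A_\mu$, and define
\begin{equation}\label{zeta}
k_A^\mu=\lambda^A\Gamma^\mu\lambda^A,\qquad \rho_A=(k_A\cdot D_A)^{-1/2},\qquad
\zeta^A=\rho_A\hat\psi^A\lambda^A .
\end{equation}
The fields $q^i$ obey no algebraic equations. They range over the open domain $k_A\cdot D_A>0$. With this $\zeta^A$ substituted in (\ref{EF}), the constraints are
\begin{align}
\Phi^A&=L^A-2i\hat E_A\zeta^A, & G^A&=k_A\cdot\psi^A,\label{c1}\\
\Omega_i&=w_i+\sum_AW^A\frac{\partial\lambda^A}{\partial q^i}, & T_A&={\cal D}_A^2,\label{c2}
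\end{align}
where
\begin{equation}
W^A=i\rho_A\,\zeta^A\left(\hat F_A\hat\psi^A+2F_A\cdot\psi^A\right).
\end{equation}
For $N=1$ one has $T_2=\Lambda^2$. The action is
\begin{equation}\label{action}
\begin{split}
S=\int d^2\sigma\Big[\,&p\cdot\dot x+w_i\dot q^i+\sum_A\left(\dot\theta^Ap_{\theta A}+i\psi^A\cdot\dot\psi^A\right)\\
&-\mu^i\Omega_i-\sum_A\left(\epsilon_A\Phi^A+\chi_AG^A+\xi^AT_A\right)\Big],
\end{split}
\end{equation}
with Lagrange multipliers $\mu,\epsilon,\chi,\xi$. All brackets are canonical. The vectors $\psi^A$ are self-conjugate, as for the Ramond-Neveu-Schwarz string, with $\{\psi^\mu,\psi^\nu\}=-\frac i2\eta^{\mu\nu}\delta(\sigma-\sigma')$.

Supersymmetry acts on the GS variables in the usual way and leaves $q,w,\psi$ fixed. The constraints are Lorentz multiplets built from its invariants, so super Poincar\'e invariance is manifest.

\medskip\noindent
{\bf Theorem 1.} \emph{The constraints (\ref{c1}), (\ref{c2}) are irreducible and first class. The map (\ref{shift}) identifies the reduced phase space of (\ref{action}) with that of the GS superstring, and it commutes with super Poincar\'e transformations.}

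\medskip
The proof has four steps. Let $\Sigma$ be the surface $\Phi=\Omega=G=0$, and let ${\cal C}\subset\Sigma$ be the full constraint surface.

\medskip
{\em A). The symplectic form on $\Sigma$.}

On $\Sigma$ the momenta $p_\theta,w$ are functions of the other fields. Put $\varphi^A=\rho_A\psi^A$, so that $\zeta^A=\hat\varphi^A\lambda^A$. Then $(X,P,\Theta,q,\varphi)$, with $k_A\cdot\varphi^A=0$, are coordinates on $\Sigma$. The inverse change is local: one finds $\theta=\Theta-\zeta$, then $x,p$ from (\ref{shift}), and finally $\psi=\varphi/\rho$.

We drop the sector label. By 2), $\hat k\zeta=0$ on $\Sigma$. Hence $k\cdot u=k\cdot z=0$, and
\begin{equation}\label{kF}
k\cdot F=k\cdot{\cal D}=\rho^{-2}.
\end{equation}
Differentiating $G=0$ gives $\rho\,k\cdot\dot\psi=-2\zeta\dot\lambda$. The term with $\dot\rho$ drops out of $z_\tau$ because $\zeta\Gamma^\mu\zeta=0$. The last identity in (\ref{tri}) now gives
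\begin{align*}
z^\mu_\tau&=i\rho^2\left(\psi^\mu\,k\cdot\dot\psi-k^\mu\,\psi\cdot\dot\psi\right)+i\rho\,\zeta\Gamma^\mu\hat\psi\dot\lambda\\
&=-i\rho^2k^\mu\,\psi\cdot\dot\psi+i\rho\,\zeta\left(\Gamma^\mu\hat\psi+2\psi^\mu\right)\dot\lambda .
\end{align*}
Using (\ref{kF}) and $\Phi=0$, we obtain
\begin{equation}
-F\cdot z_\tau=i\psi\cdot\dot\psi-W\dot\lambda,\qquad
-2E\cdot u_\tau=2i\dot\theta\hat E\zeta=\dot\theta L .
\end{equation}
The equation $\Omega=0$ gives $-\sum_AW^A\dot\lambda^A=w_i\dot q^i$. So (\ref{key}) states that on $\Sigma$
\begin{equation}\label{pull}
p\cdot\dot x+w_i\dot q^i+\sum_A\left(\dot\theta^Ap_{\theta A}+i\psi^A\cdot\dot\psi^A\right)\simeq\ell(X,P,\Theta).
\end{equation}
Thus the restriction of the symplectic form $\omega$ to $\Sigma$ is the GS form on $L^A=0$, written in the variables $X,P,\Theta$. It does not involve $q$ or $\varphi$. By 3), the remaining constraints $T_A$ are the GS constraints $H_A$ on that surface.

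\medskip
{\em B). Irreducibility.}

A variation of $P$ inside $\Sigma$ gives $\delta T_A=2{\cal D}_A\cdot\delta P$. These two variations are arbitrary, since ${\cal D}_1,{\cal D}_2$ are linearly independent. A variation of $\psi^A$ along $D_A$ gives an arbitrary $\delta G^A$. Variations of $p_\theta$ and $w$ give arbitrary $\delta\Phi$ and $\delta\Omega$ and change no other constraint. This triangular system provides a local right inverse.

\medskip
{\em C). All constraints are first class.}

Let $R$ be a vector tangent to ${\cal C}$ and null for $\omega|_{\cal C}$. The one-form $\iota_R\omega$ vanishes on the tangent space of ${\cal C}$. By B) it has a unique expansion
\begin{equation}\label{exp}
\iota_R\omega=\int d\sigma\Big[\mu^i\delta\Omega_i+\sum_A\left(\epsilon_A\delta\Phi^A+\chi_A\delta G^A+\xi^A\delta T_A\right)\Big].
\end{equation}
The combination of constraints with these coefficients generates $R$. Since $R$ is tangent to ${\cal C}$, its brackets with all constraints vanish at the point considered. It is therefore enough to show that every set of functions $(\xi,\mu,\epsilon,\chi)$ occurs.

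By A), the following vectors are tangent and null:
\begin{itemize}
\item[(i)] GS reparametrizations of $X,P,\Theta$ at fixed $q,\varphi$;
\item[(ii)] GS $\kappa$-transformations, with $\delta\Theta^A=\hat{\cal D}_A\kappa^A$, at fixed $q,\varphi$;
\item[(iii)] all variations of $q,\varphi$ that preserve $k_A\cdot\varphi^A=0$, at fixed $X,P,\Theta$.
\end{itemize}
Restriction of (\ref{exp}) to $\Sigma$ leaves only the terms with $\xi^A$. For (i), $\xi^A$ is then the arbitrary coefficient of the GS generator $H_A$. For (ii), $\xi^A=0$, because the generator $\hat D_AL^A$ vanishes on $L^A=0$. For (iii), $\xi^A=0$ by (\ref{pull}).

Only $\Omega$ contains $w$, and only $\Phi$ contains $p_\theta$. Hence, up to signs, $\mu=\delta q$ and $\epsilon_A=\delta\theta^A$. The vectors (iii) give an arbitrary $\delta q$. Combining (ii) and (iii) at $\delta q=0$ gives
\begin{equation}
\delta\theta^A=\hat{\cal D}_A\kappa^A-\widehat{\delta\varphi}{}^A\lambda^A,\qquad k_A\cdot\delta\varphi^A=0 .
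\end{equation}
By 1) and 2), the two terms fill $\ker\hat{\cal D}_A$ and $\ker\hat k_A$. These spaces are complementary, since $k_A\cdot{\cal D}_A>0$. So $\epsilon_A$ is arbitrary at $\xi=\mu=0$.

Finally, take $\delta\varphi^A$ proportional to $k_A$ and $\delta q=0$. This leaves $\zeta^A$ unchanged, so $\xi=\mu=\epsilon=0$. It shifts $\psi^A$ by an arbitrary multiple of $k_A$, so $\chi_A$ is arbitrary. Thus all coefficients occur.

\medskip
{\em D). Equivalence.}

Forgetting $q,\varphi$ maps ${\cal C}$ to the GS constraint surface. By A), $\omega|_{\cal C}$ is the pullback of the GS form, and motions along the fibres are gauge transformations. We must still check that the fibres are nonempty and connected, so that no global auxiliary modes survive.

The $\varphi^A$ range over linear spaces. By 1) and (\ref{kF}), the excluded values of $q$ at a point of the string are those with $\hat D_A\lambda^A=0$ for some $A$. For $N=1$ and type IIB they form linear subspaces of codimension 8.

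For type IIA the second condition is $\hat\Lambda\hat n\lambda=0$. If $n\neq0$ is orthogonal to $D$ and $\Lambda$, then $\hat\Lambda\hat n\lambda=-\hat n\hat\Lambda\lambda$ with $\hat n$ invertible. So for $\hat\Lambda\lambda\ne0$ this condition imposes eight independent equations on $n$. The set $\hat\Lambda\lambda=0$ itself has codimension 8.

In every case the excluded set has codimension at least 8. By general position an allowed loop $q(\sigma)$ exists over every GS configuration, any two such loops can be joined, and every path of GS configurations lifts. Hence the gauge orbits of the two theories correspond one to one.

The map (\ref{shift}) is Poincar\'e covariant. Under a supersymmetry with parameter $\varepsilon$ one has $\delta\theta=\varepsilon$, $\delta x=i\varepsilon\Gamma\theta$, $\delta p=is\varepsilon\Gamma\theta'$ and $\delta\zeta=0$. The same formulas then follow for $\Theta,X,P$. This completes the proof.

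\medskip
As a check on the normalization, set the fermions to zero after computing the bracket in the first sector. Eq.~(\ref{tri}) gives $\{\zeta,\zeta\}=\frac i4\rho^2\hat k\,\delta(\sigma-\sigma')$, and therefore
\[
\{\Phi,\Phi\}=\left(2i\hat D-i\rho^2\hat D\hat k\hat D\right)\delta(\sigma-\sigma')=i\rho^2D^2\,\hat k\,\delta(\sigma-\sigma'),
\]
which is proportional to the constraint $T_1$. Each supersymmetry contributes $32+10$ canonical fermions and $16+1$ first class constraints. This leaves the eight physical fermions.

\section{Type IIA superstring with irreducible first and second class constraints.}

If 2CC are allowed, type IIA theory needs neither $\lambda$ nor auxiliary fermions. Add to the first order GS action the term $\int d^2\sigma\,p_n\cdot(\dot n-\mu)$, where $\mu$ is a multiplier and the vector $n$ lies outside the plane of $D,\Lambda$. The constraints are (\ref{GSc}) and $p_n=0$. The excluded values of $n$ have codimension 8, so this system is equivalent to the GS string by the argument of step D).

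Let $m$ be the component of $n$ orthogonal to $D$ and $\Lambda$, normalized by $m^2=-1$. Then $\bar L=\hat mL^2$ has the chirality of $L^1$. Since $\hat m\hat\Lambda\hat m=\hat\Lambda$, it obeys $\{\bar L,\bar L\}\approx2i\hat\Lambda\,\delta(\sigma-\sigma')$. The type IIB combinations of \cite{D1} can now be formed:
\begin{equation}\label{IIA}
\Psi^{(1)}=\hat DL^1+\hat\Lambda\bar L,\qquad \Psi^{(2)}=\hat\Lambda L^1+\hat D\bar L .
\end{equation}

\noindent
{\bf Theorem 2.} \emph{The constraints $H_A,p_n,\Psi^{(1)},\Psi^{(2)}$ form a complete, covariant and irreducible set. The 16 constraints $\Psi^{(2)}$ are second class, and the others are first class.}

\medskip
Indeed,
\[
\Psi^{(1)}\pm\Psi^{(2)}=(\hat D\pm\hat\Lambda)(L^1\pm\bar L),\qquad (D\pm\Lambda)^2\approx\pm2D\cdot\Lambda\ne0 .
\]
So (\ref{IIA}) is an invertible algebraic recombination of $L^1,L^2$. The constraints $H_A$ and $p_n$ are first class. By (\ref{LL}), the brackets of $\Psi^{(1)}$ with $L^1$ and $\bar L$ are weakly proportional to $D^2$ and $\Lambda^2$, and hence vanish. The remaining bracket is invertible:
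\begin{equation}
\{\Psi^{(2)},\Psi^{(2)}\}\approx4i(D\cdot\Lambda)(\hat D+\hat\Lambda)\,\delta(\sigma-\sigma').
\end{equation}

\section{Lower bounds on the auxiliary sector.}

We test a formulation on \emph{homogeneous backgrounds}. These are solutions of the constraints in which the fermions vanish and $p$, $x'$ and the auxiliary bosons do not depend on $\sigma$. Such a background describes a straight piece of string, and any local identity must hold on it. Let $M$ be the space of pairs $(D,\Lambda)$ of future directed null vectors with $D\cdot\Lambda>0$.

By an \emph{extension} of the GS string we mean a local constrained system with finitely many additional fields and the following properties.
\begin{itemize}
\item[(E1)] The fermionic canonical variables have a constant nondegenerate bracket proportional to $\delta(\sigma-\sigma')$. Up to a factor $i$, it is a real symmetric form on their span $V$.
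\item[(E2)] The homogeneous backgrounds form a fibre bundle $\pi:{\cal B}\to M$. Its fibre $Y$ is the range of the auxiliary bosons.
\item[(E3)] Linearize the fermionic constraints on these backgrounds and keep the $\sigma$-independent modes. They span a subbundle $C\subset{\cal B}\times V$ on which the bracket has constant rank. Define
\begin{equation}
K_1=C\cap C^\perp,\qquad K_2=C/K_1,\qquad O=C^\perp/K_1 .
\end{equation}
These are the bundles of 1CC, 2CC and physical fermions. We require that $O$, with its bracket, be the pullback of the corresponding GS bundle.
\end{itemize}
The last requirement is the only part of equivalence to the GS string that we use. The constraints may contain $\sigma$-derivatives, and they need not include the original ones. Some condition like (E1) is necessary, since 2CC can always be hidden in a Dirac bracket.

An extension is \emph{covariant} if $Spin(1,9)$ acts linearly on the fields and preserves these structures, including the identification in (E3). The models of Secs.~3 and 4 are covariant extensions.

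On a homogeneous background a local operator has constant coefficients, so it maps constant modes to constant modes. Separated irreducible constraints, with a locally invertible 2CC bracket, therefore give global frames of $K_1$ and $K_2$. More generally, we call a class \emph{finitely reducible} if its bundle has a finite resolution by trivial bundles. For 1CC this corresponds to a finite tower of ghosts. In the covariant case these bundles are required to be ${\cal B}\times(\text{a Lorentz representation})$, with equivariant maps. Irreducible sets are a special case.

\medskip\noindent
{\bf Theorem 3.}
\emph{a) Suppose both classes are finitely reducible in an extension of the $N=1$ or type IIA string, covariant or not. Then $H^7(Y;\mathbb R)\ne0$. In particular $Y$ is not contractible and $\dim Y\ge7$. If the extension is covariant, its auxiliary bosons cannot all be scalars.}

\emph{b) If all auxiliary bosons of a covariant extension of the $N=1$ string are Lorentz tensors, the two classes cannot both be finitely reducible.}

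\emph{c) If all auxiliary bosons of a covariant extension are Lorentz tensors, it has at least 8 fermionic 2CC for $N=1$, and at least 16 for type IIA or IIB.}

\medskip
All three parts use the filtration $K_1\subset K_1^\perp\subset{\cal B}\times V$. Its quotients are
\begin{equation}\label{filt}
K_1^\perp/K_1=K_2\oplus O,\qquad ({\cal B}\times V)/K_1^\perp\cong K_1^*,
\end{equation}
and the direct sum is orthogonal.

\medskip
{\em A). The physical bundle.}

Let $\Delta_+=\ker\hat D$ and $\Delta_-=\ker\hat\Lambda$, both in the spinor space of $\theta^1$. By 1), $\Delta_+\oplus\Delta_-$ is trivial. For the GS string $C$ is spanned by $p_{\theta A}-i\hat D_A\theta^A$, and $C^\perp$ by $p_{\theta A}+i\hat D_A\theta^A$. The bracket on $C^\perp$ is $-2i\hat D_A$. So each sector contributes to $O$ its spinor space modulo $\ker\hat D_A$. Using 1) again,
\begin{equation}\label{O}
O\cong\Delta_-\ \ (N=1),\qquad \Delta_-\oplus\Delta_-\ \ \text{(IIA)},\qquad \Delta_-\oplus\Delta_+\ \ \text{(IIB)} .
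\end{equation}
The form on $O$ is definite in all three cases.

\medskip
{\em B). Proof of a).}

For a real bundle let $\nu$ be the degree eight part of the Chern character of its complexification. It is additive and vanishes on trivial bundles. Hence it vanishes on finitely reducible classes.

The space $M$ deformation retracts onto the sphere $D=(1,{\bf e})$, $\Lambda=(1,-{\bf e})$, ${\bf e}\in S^8$. There $\Delta_\pm$ are the images of the two projectors $\Pi=\frac12(1\pm{\bf e}\cdot{\bf\Gamma})$, that is, the half-spin bundles of $S^8$ \cite{ABS}. Since ${\rm tr}\,\Gamma^1\cdots\Gamma^9=\pm16$ and ${\rm Vol}\,S^8=32\pi^4/105$,
\[
\int_{S^8}\nu(\Delta_+)=\frac1{4!\,(2\pi)^4}\int_{S^8}{\rm tr}\,\Pi(d\Pi)^8
=\pm\frac{16\cdot8!}{2^9\,4!\,(2\pi)^4}\cdot\frac{32\pi^4}{105}=\pm1 .
\]
So $h=\nu(\Delta_+)=-\nu(\Delta_-)$ generates $H^8(M)$. A real bundle is isomorphic to its dual. Eqs.~(\ref{filt}) and (\ref{O}) therefore give
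\begin{equation}\label{index}
2\nu(K_1)+\nu(K_2)=c\,\pi^*h,\qquad c=1,\ 2,\ 0\quad\text{for $N=1$, IIA, IIB}.
\end{equation}

If both classes are finitely reducible and $c\ne0$, then $\pi^*h=0$. The base $M$ is simply connected and has cohomology only in degrees 0 and 8. In the Leray-Serre spectral sequence of $\pi$, the only differential that can kill $h$ starts from $H^7(Y)$. This group is therefore nonzero.

If the extension is covariant and its auxiliary bosons are scalars, take a background over a point of $S^8$. Its $Spin(9)$ orbit is a section of $\pi$ over $S^8$. Then $\pi^*h\ne0$, a contradiction.

\medskip
{\em C). Proof of b).}

The rotation by $2\pi$ fixes all tensor fields, and so it fixes every point of ${\cal B}$. It splits each bundle into even and odd parts. The bundle $O$ is entirely odd.

We count spinor components, in the spirit of \cite{SR}. Lift to $Spin(9)$ the rotations by $\pi$ in the planes $(i,9)$, $i=1,\dots,8$. On the odd part of any Lorentz representation these eight elements anticommute and square to $-1$. So that part is a module over the Clifford algebra with eight generators, and its dimension is divisible by 16.

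If both classes are finitely reducible, the ranks of $K_1^{\rm odd}$ and $K_2^{\rm odd}$ are alternating sums of such dimensions. But for $N=1$ Eq.~(\ref{filt}) gives
\[
\dim V^{\rm odd}=2\,{\rm rk}\,K_1^{\rm odd}+{\rm rk}\,K_2^{\rm odd}+8 ,
\]
which is impossible modulo 16.

\medskip
{\em D). Proof of c).}

Use the same splitting, which is orthogonal. In the complexified Lorentz algebra a boost generator is conjugate to $i$ times a rotation generator. So it is diagonalizable on $V^{\rm odd}$, with real eigenvalues in $\mathbb Z+\frac12$. None of them is zero. By invariance of the form, the sum of the positive eigenspaces is isotropic, and so is the sum of the negative ones. Hence $V^{\rm odd}$ has signature zero.

Passing to $K_1^\perp/K_1$ preserves the signature, since $K_1$ is isotropic. By (\ref{filt}), the signature of $K_2^{\rm odd}$ is then opposite to that of $O$. As $O$ is definite, ${\rm rk}\,K_2\ge{\rm rk}\,O$. This proves the theorem.

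\medskip
The vector is the smallest Lorentz representation that is not a sum of scalars. The Majorana-Weyl spinor is the smallest one that is not a tensor. Together with Theorems 1 and 2, this establishes the table in the Introduction.

Eq.~(\ref{index}) also explains the reducible constraints left in \cite{D1}. When only fermions are added, $Y$ is contractible, and $\nu(K_r)=\nu_r\,\pi^*h$ with integer $\nu_r$ by Bott's integrality theorem. The $N=1$ model of \cite{D1} has $(\nu_1,\nu_2)=(0,1)$, and its type IIA model has $(1,0)$. Further fermions can only move the obstruction between the two classes. For $N=1$ the number $\nu_2$ is always odd, so the 2CC stay infinitely reducible. This proves, for contractible $Y$, the statement in \cite{D2} that their reducibility is unavoidable.

\section{Conclusion}

The action (\ref{action}) describes the $N=1$, type IIA and type IIB superstrings with finitely many canonical fields and irreducible 1CC only. It is an action of the kind suggested in \cite{D1}. The standard classical BRST construction \cite{HT} for it needs only unconstrained ghosts in Lorentz multiplets, and no ghosts for ghosts. By Theorem 3c, no covariant extension can achieve this without a commuting spinor.

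When 2CC are admitted, one vector is necessary and sufficient for type IIA, while $N=1$ still needs the spinor. Type IIB needs nothing because the two half-spin bundles in (\ref{O}) add up to a trivial bundle.

We have not decided whether the vector $n$ can be dropped from the type IIA version of (\ref{action}). We have also not studied the quantum constraint algebra, where ordering corrections like those of \cite{BM,AK} are to be expected. In the $N=1$ and type IIA models $\pi^*h=0$, so $\pi$ has no section. Their auxiliary bosons therefore cannot be removed by a single algebraic gauge condition valid for all $(D,\Lambda)$. A related Gribov problem for the superparticle is treated in \cite{GP}.

\end{document}
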